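\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\muegamma}{\mu\to e\gamma}
\newcommand{\mueee}{\mu\to ee\bar e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{{\rm d}}

\title{Lepton flavor change in Little Higgs models:\\ limits that survive cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limits on $\mu\to e$ transitions disfavor Little Higgs models, provided that the amplitudes do not cancel. We remove this proviso for three generations, at one loop and leading order in $v^2/f^2$. In the Simplest Little Higgs we prove that $\muegamma$, $\mueee$ and conversion in two different nuclei vanish together only if electron or muon number is conserved. This holds for all heavy masses, all $\tan\beta$ and both quark embeddings. In the Littlest Higgs with T-parity the two decays suffice when the mirror leptons are heavier than $W_H$. The proofs give bounds on the heavy Yukawa couplings that are valid for every mixing matrix. We also construct a point with large mixings where both decays and conversion in gold vanish, and we bound in closed form the fraction of mixing matrices that survive.
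\end{abstract}

\section{The flavor problem and accidental cancellations}

Little Higgs models \cite{LH} protect the Higgs mass with new gauge bosons and fermions at a scale $f\sim1$~TeV. Nothing aligns the heavy leptons with the light ones, so muons turn into electrons at one loop.

Illana and Jenkins \cite{IJ} studied this effect in the Littlest Higgs with T-parity (LHT) \cite{LHT} and in the Simplest Little Higgs (SLH) \cite{SLH}. The details are in Refs.~\cite{AIJ1,AIJ2,AIJ3}. They found that experiment requires $f\gtrsim10$~TeV or an alignment at the per cent level. Their analysis has two generations and varies one parameter at a time. Single rates do cancel along these scans, and the conclusion rests on the observation that the zeros of different processes do not coincide. Three generations have been explored numerically in the LHT \cite{scans,full} and in the SLH \cite{RR}.

A third generation changes the problem, because the dipole amplitude can then be set to zero for any spectrum by a choice of the mixing matrix. A scan cannot tell whether the other amplitudes can be made to vanish with it. To our knowledge this question has not been answered, and no bound is known that holds for all mixing matrices.

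The purpose of this paper is to answer it analytically. Section~2 gives the amplitudes, including a derivation in closed form for the SLH. Section~3 proves that they cannot all cancel and turns this into limits. It then shows that the three processes with the best limits can vanish together, and measures how rare the allowed mixing matrices are.

\section{Lepton flavor mixing with three generations}

Let $M$ be the mass of the heavy charged gauge boson, $W_H$ in the LHT and $X$ in the SLH. The heavy leptons have masses $m_1\le m_2\le m_3$ and mixing matrix $V$. We define
\begin{equation}
\omega=\frac{M_W^2}{M^2}\,,\qquad y_i=\frac{m_i^2}{M^2}\,,\qquad Y=V^\dagger\,{\rm diag}(y_i)\,V\,,\qquad
\av{K}=\sum_i\chi_iK(y_i)\,,\quad \chi_i=V^{ie*}V^{i\mu}.
\end{equation}
Since $\sum_i\chi_i=0$, additive constants in $K$ are dropped throughout. Light neutrinos are massless, and scalar penguins, which are suppressed by light fermion masses, are neglected.

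The transition is then described by a dipole function $D$ and by vector couplings to the light fermions $\psi$,
\begin{equation}
\frac{4G_F}{\sqrt2}\,\frac{\alpha_W\omega}{8\pi}\,(\bar e\gamma^\nu P_L\mu)\sum_\psi\bar\psi\gamma_\nu\left[2s_W^2Q_\psi\av{R}+\av{\Lambda_\psi}P_L\right]\psi\,.
\end{equation}
Right-handed electrons do not couple to the gauge bosons in the loop. Therefore $R$ contains no box diagram and, like $D$, does not depend on $V$ or on the heavy quarks. In this notation the rates \cite{IP,Alonso,KKO} are
\begin{align}
{\cal B}(\muegamma)&=\frac{3\alpha}{2\pi}\,\omega^2|\av{D}|^2, \label{r1}\\
{\cal B}(\mueee)&=\Big(\frac{\alpha\omega}{4\pi}\Big)^2\Big[\,2\Big|\Big\langle R+2D-\frac{\Lambda_e}{2s_W^2}\Big\rangle\Big|^2+|\av{R+2D}|^2+\Big(8\ln\frac{m_\mu^2}{m_e^2}-34\Big)|\av{D}|^2\Big], \label{r2}\\
{\rm CR(N)}&=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}\Big(\frac{\alpha_W\omega}{4\pi}\Big)^2\Big|a_{\rm N}+\frac{s_W^2}{2e}w_D\av{D}\Big|^2, \label{r3}\\
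a_{\rm N}&=w_p\av{4s_W^2R+2\Lambda_u+\Lambda_d}+w_n\av{\Lambda_u+2\Lambda_d}\,,\nonumber
\end{align}
where $w_p,w_n,w_D$ are nuclear overlap integrals. Equation~(\ref{r2}) is Eq.~(3.7) of Ref.~\cite{Alonso} with the squares completed. Its three terms are nonnegative.

The penguins of both models are built from five Standard Model (SM) loop functions \cite{IL,IP}:
\begin{align}
G&=\frac{y-5y^2-2y^3}{4(1-y)^3}-\frac{3y^3\ln y}{2(1-y)^4}\,, &
F&=\frac{y(7y^2-y-12)}{12(1-y)^3}-\frac{y^2(12-10y+y^2)\ln y}{6(1-y)^4}\,,\nonumber\\
\bar G&=\frac{2y+5y^2-y^3}{4(1-y)^3}+\frac{3y^2\ln y}{2(1-y)^4}\,, &
\bar F&=\frac{y(18-11y-y^2)}{12(1-y)^3}-\frac{(4-16y+9y^2)\ln y}{6(1-y)^4}\,,\label{loops}\\
H&=\frac{y(6-y)}{2(1-y)}+\frac{y(2+3y)\ln y}{2(1-y)^2}\,.\nonumber
\end{align}
Here $G$ and $F$ are the dipole and charge radius for a neutral internal fermion, $\bar G$ and $\bar F$ are the terms proportional to its charge, and $H$ is the $Z$ penguin. We write $R_0=H+F$.

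\subsection{Littlest Higgs with T-parity}

As in Ref.~\cite{IJ}, we take the partners of the mirror leptons to be heavy. They then decouple from these processes \cite{full}. At leading order $\omega=v^2/4f^2$ and $Y=2\kappa^\dagger\kappa/g^2$, with $\kappa$ the mirror Yukawa matrix acting on the left-handed fields. The known form factors, Eqs.~(3.9)--(3.11) of Ref.~\cite{AIJ2}, read
\begin{equation}
D=G(y)-\tfrac12\bar G(y)-\tfrac1{10}\bar G(ay)\,,\qquad
R=R_0(y)-\tfrac12\bar F(y)-\tfrac1{10}\bar F(ay)\,. \label{lht}
\end{equation}
The three terms come from $W_H$, $Z_H$ and $A_H$, and $a=5c_W^2/s_W^2\simeq16.6$. We will use only $a>16$. The functions $\Lambda_\psi$ are not needed.

\subsection{Simplest Little Higgs}

The SLH form factors have been computed by expanding the Feynman rules in $v/f$ \cite{AIJ3,RR,LPR}. We need them in a more compact form and derive them afresh. The model has two scalar triplets $\Phi_{1,2}$ of lengths $fc_\beta$ and $fs_\beta$. The heavy neutrinos get their mass from $\lambda\,\bar N_R\Phi_2^\dagger L$, where $L$ is the lepton triplet.

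\paragraph{Spectrum.}
Choose the SU(3) basis in which the vacuum value of $\sum_r\Phi_r\Phi_r^\dagger$ is ${\rm diag}(v_1^2,0,v_3^2)$. The charged bosons $W_1=W$ and $W_3=X$ join the charged lepton $L_2$ to $L_1$ and $L_3$. They do not mix, and $M_a^2=g^2v_a^2/2$. In each family the heavy neutrino is $N_L=n_1L_1+n_3L_3$, where $n$ is the unit vector along $\av{\Phi_2}$. At leading order
\begin{equation}
\omega=\frac{v^2}{2f^2}\,,\qquad n_1^2=k\,\omega\,,\qquad Y=\frac{2\lambda^\dagger\lambda}{g^2(1+k)}\,,\qquad k\equiv\cot^2\beta\,.
\end{equation}
There is no physical charged scalar. In unitary gauge the loops therefore coincide with those of a gauge theory with two linear triplets, which we evaluate in the 't~Hooft--Feynman gauge.

Let $\cA_1,\cA_2,\cA_3$ be the diagonal entries of the gauge field acting on $L$. Their mass term is $v_1^2\cA_1^2+v_3^2\cA_3^2$. Their kinetic form is $(2/g^2)\sum_a\cA_a^2+(1/g'^2-1/g^2)(\sum_a\cA_a)^2$. Completing the square in $\cA_2$ identifies the photon $A$:
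\begin{equation}
\cA_2=-eA-(1-2s_W^2)(\cA_1+\cA_3)\,.
\end{equation}
At zero momentum $Z$ and $Z'$ exchange is thus the independent exchange of $\cA_1$ and $\cA_3$, with strengths $1/M_W^2$ and $1/M_X^2$.

Every light fermion couples to $Q_\psi[eA-2s_W^2(\cA_1+\cA_3)]$. The left-handed ones have a further coupling:
\begin{itemize}
\item $-(\cA_1+\cA_3)$ for the electron;
\item $\cA_1$ for $u$ and $-(\cA_1+\cA_3)$ for $d$ in the universal embedding;
\item $\cA_1+\cA_3$ for $u$ and $-\cA_1$ for $d$ in the anomaly-free embedding \cite{Kong}.
\end{itemize}
As in Refs.~\cite{IJ,AIJ3}, we neglect the mixing of $u$ and $d$ with the third family.

\paragraph{Penguins.}
The Goldstone boson eaten by $W_a$ has the same diagonal charges as $L_2$, and $N_R$ has none. Hence the diagrams in which the neutral field is not attached to the internal fermion are those of the SM, and are linear in $\cA_2$ and $\cA_a$. At zero momentum the coefficient of $\cA_2$ vanishes by the electromagnetic Ward identity. The $W_a$ loop is then
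\begin{equation}
-\sum_{j,j'}\langle a|j\rangle\langle j'|a\rangle\left[\cA_a\,\delta_{jj'}F_Z(z_j)+\langle j|\cA|j'\rangle\,G_Z(z_j,z_{j'})\right],\qquad z_j=\frac{m_j^2}{M_a^2}\,,
\end{equation}
where $j,j'$ run over the light and the heavy neutrino of one family. The SM functions are \cite{IP,Alonso}
\begin{equation}
G_Z(z,z')=-\frac{1}{2(z-z')}\left[\frac{z^2(1-z')\ln z}{1-z}-(z\leftrightarrow z')\right],\qquad F_Z(z)=-H(z)-G_Z(z,z)\,.
\end{equation}
Write $\cA=\cA_a+(\cA_b-\cA_a)|b\rangle\langle b|$ on the neutrinos, with $b\ne a$, and use $G_Z(z,z)-2G_Z(z,0)+G_Z(0,0)=-z/2$. The loop becomes
\[
n_a^2\cA_aH(z)+\tfrac12n_1^2n_3^2(\cA_b-\cA_a)\,z\,,\qquad z=m^2/M_a^2\,.
\]
Summing over $a$ and including the propagators, the amplitudes for $\cA_1$ and $\cA_3$ exchange are, to all orders in $\omega$,
\begin{equation}
\omega P_1=n_1^2H(y/\omega)-\tfrac12n_1^2n_3^2\,y\,(\omega^{-1}-1)\,,\qquad
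P_3=n_3^2H(y)+\tfrac12n_1^2n_3^2\,y\,(\omega^{-1}-1)\,.
\end{equation}
The photon penguins are sums of a $W$ and an $X$ loop, so
\begin{equation}
D=\frac{n_1^2}{\omega}G(y/\omega)+n_3^2G(y)\,,\qquad R=P_1+P_3+\frac{n_1^2}{\omega}F(y/\omega)+n_3^2F(y)\,.
\end{equation}
At large argument $G\to$ const, $F\to-\frac16\ln z$ and $H\to\frac12z+\frac32\ln z$. The leading order in $\omega$ is therefore
\begin{align}
D&=G(y)\,, & R&=R_0(y)+\tfrac12k(k+2)\,y+\tfrac43k\ln y\,,\nonumber\\
P_3&=H(y)+\tfrac12k\,y\,, & P_1&=\tfrac12k(k+1)\,y+\tfrac32k\ln y\,. \label{slh}
\end{align}
As a check, the terms of $P_1$ and $P_3$ that grow like $y$ are proportional to $\lambda^2$ and are in the ratio $n_1^2/v_1^2:n_3^2/v_3^2$. This is required, since at large $\lambda$ only the current of $\Phi_2$ is involved.

\paragraph{Boxes.}
The box with bosons $W_a,W_b$ and fermions of masses $m,m'$ is the SM integral with unequal boson masses. It contributes to $\Lambda_e$
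\begin{equation}
-M^2\int_0^\infty\!\dd p^2\;\frac{p^4\left[1+m^2m'^2/(4M_a^2M_b^2)\right]+p^2m^2m'^2\,(M_a^{-2}+M_b^{-2})}{(p^2+m^2)(p^2+m'^2)(p^2+M_a^2)(p^2+M_b^2)}\,.
\end{equation}
On each fermion line the heavy neutrino has weight $n_an_b$ and the light one $\delta_{ab}-n_an_b$. Put $t=p^2/M^2$, $\phi=y/(y+t)$ and $\phi'=y'/(y'+t)$. After the sum over $a,b$, the part that depends on $y$ is, at leading order,
\[
\int_0^\infty\!\dd t\;\phi\left\{\frac1{(1+t)^2}-\phi'\Big[(1+k)^2-\frac34\Big(k+\frac t{1+t}\Big)^2\Big]\right\}.
\]
Adding $P_1+P_3$ gives $\Lambda_e(y)=\sum_j|V^{je}|^2\Lambda(y,y_j)$, with
\begin{align}
\Lambda(y,y')&=\tilde H(y)+\tfrac12k(k+2)\,y+\tfrac32k\ln y-\tfrac14(1+k)^2J_0-\tfrac32(1+k)J_1+\tfrac34J_2\,,\label{Lam}\\
\tilde H&=\frac{y(4-y)}{2(1-y)}+\frac{3y^2\ln y}{2(1-y)^2}\,,\qquad
J_n=\int_0^\infty\!\frac{\phi\,\phi'\,\dd t}{(1+t)^n}=yy'\,\frac{g_n(y')-g_n(y)}{y-y'}\,,\nonumber
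\end{align}
where $g_0=-\ln y$, $g_1=\ln y/(y-1)$ and $g_2=(1-g_1)/(y-1)$.

In each embedding one light quark couples to $X$ only through its ${\cal O}(v/f)$ mixing with a heavy quark. Its $XX$ and $WX$ boxes are then of higher order. Its $WW$ box contains a light quark and tends to a constant for $m\gg M_W$. Thus, for any heavy quark spectrum,
\begin{equation}
\Lambda_u=-P_1\quad\text{(universal)}\,,\qquad \Lambda_d=P_1\quad\text{(anomaly-free)}\,. \label{nobox}
\end{equation}
The amplitude of the other quark is needed only in Section~3.5. There we take the universal embedding with the heavy quark $U$ coupled to $\Phi_2$. The $d$ quark then behaves like the electron, and $\Lambda_d=\Lambda(y,y_U)$ with $y_U=m_U^2/M^2$.\footnote{At the two-generation reference point of Ref.~\cite{IJ} our expressions reproduce its $\muegamma$ bound, $f>4.3$~TeV. For $\mueee$ they give about 7~TeV, where it quotes 7.8~TeV. The SLH conversion bounds also differ between Refs.~\cite{IJ} and \cite{AIJ3}. We have not traced these differences, and no published SLH form factor is used here.}

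\section{Lepton flavor-changing processes}

\subsection{The amplitudes cannot all cancel}

From now on we work at leading order in $\omega$, which assumes $m_i\gg M_W$. Let $\hat y=\max(1,y_3)$ and $\check y=\min(1,y_1)$.

\medskip\noindent{\bf Theorem.} {\em In each case below there are real numbers $c_1,c_2$, independent of $V$ and of the quark sector, such that
\begin{equation}
\av{K}=c_1\,Y_{e\mu}+c_2\,\av{D}\,. \label{main}
\end{equation}
\begin{itemize}
\item[(a)] In the SLH, for all masses and all $\beta$, with $K=R-\frac89P_1$:
\[
c_1\ge\tfrac1{18}(1+k)(9+k)\,,\qquad |c_2|\le\max(2\hat y,\,3/\check y^2)\,.
\]
\item[(b)] In the SLH, for $y_1\ge1$ and all $\beta$, with $K=R$:
\[
c_1\ge\tfrac12+\tfrac13k+\tfrac12k^2\,,\qquad |c_2|\le2(1+k)y_3+25k\,.
\]
\item[(c)] In the LHT, for $y_1\ge1$, with $K=R$:
\[
c_1\ge\tfrac13\,,\qquad 0<c_2\le5y_3+9\,.
\]
\end{itemize}
In cases (b) and (c), $\muegamma$ and $\mueee$ both vanish if and only if electron number or muon number is conserved. In case (a) the same holds for these two decays together with conversion in two nuclei with different $w_n/w_p$.}

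\medskip
We begin with the part of the proof that is common to both models. The functions (\ref{loops}) are regular at $y=1$ and analytic away from the negative axis. They are at most logarithmic at $y=0$, and also at infinity once a linear term is removed. Cauchy's formula gives, for any combination $K$ of them and of $y$ and $\ln y$,
\begin{equation}
K(y)=K(1)+\sigma_K(y-1)+\int_0^\infty\!\dd t\,\rho_K(t)\left[\frac1{1+t}-\frac1{y+t}\right]. \label{disp}
\end{equation}
Here $\sigma_K$ is the slope at infinity, and $\rho_K(t)$ is the coefficient of $\ln y$ evaluated at $y=-t$.

Now $\av{(y+t)^{-1}}$ is the $e\mu$ entry of $(Y+t)^{-1}$. Cramer's rule then yields the exact formula
\begin{equation}
\av{K}=Y_{e\mu}\Big[\sigma_K+\int t\,\rho_K\,\dd\nu\Big]+\big(Y_{e\mu}Y_{\tau\tau}-Y_{e\tau}Y_{\tau\mu}\big)\int\rho_K\,\dd\nu\,,\qquad
\dd\nu=\frac{\dd t}{\prod_i(t+y_i)}\,. \label{master}
\end{equation}
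This is a closed $3\times3$ counterpart of the divided-difference expansions of Ref.~\cite{FET}.

We show below that $\int\rho_D\,\dd\nu>0$ in all three cases. Since $\sigma_D=0$, eliminating the second flavor structure gives (\ref{main}) with
\begin{equation}
c_2=\frac{\int\rho_K\,\dd\nu}{\int\rho_D\,\dd\nu}\,,\qquad c_1=\sigma_K+\int t\,(\rho_K-c_2\rho_D)\,\dd\nu\,. \label{c12}
\end{equation}
Both coefficients are linear in $K$ and continuous in the masses.

The last part of the theorem follows from $c_1>0$. If the listed rates vanish, Eqs.~(\ref{r1})--(\ref{r3}) and (\ref{nobox}) give $\av D=\av K=0$, so $Y_{e\mu}=0$. Equation~(\ref{master}) for $D$ then gives $Y_{e\tau}Y_{\tau\mu}=0$. Hence either the electron or the muon does not mix at all. The converse is immediate.

Two tools are needed for the inequalities. The first is the usual Rolle argument for Chebyshev systems \cite{KS}.

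\medskip\noindent{\bf Lemma.} {\em Suppose that $D'>0$, $D''<0$ and $(K'-c_0)/D'$ is nondecreasing on $[y_1,y_3]$. Then $c_1\ge c_0$.}

\medskip\noindent
By continuity we may take the masses distinct. Since (\ref{main}) holds for every $V$, the function $K-c_1y-c_2D$ has the same value at the three $y_i$. Its derivative therefore vanishes at two different points. At both of them $(K'-c_0)/D'=c_2+(c_1-c_0)/D'$. As $1/D'$ is strictly increasing, $c_1\ge c_0$.

\medskip
The second tool concerns the moments $I_n=\int t^n(1+t)^{-4}\dd\nu$. The weight $(1+t)^{-4}\prod_i(t+y_i)^{-1}$ is nonincreasing relative to $(t+\hat y)^{-7}$ and nondecreasing relative to $(t+\check y)^{-7}$. The moments of these two weights are beta functions, and comparison with them gives
\begin{equation}
2\check y\le\frac{I_4}{I_3}\le2\hat y\,,\qquad \frac{I_2}{I_3}\le\frac1{\check y}\,,\qquad\frac{I_1}{I_3}\le\frac2{\check y^2}\,,\qquad\frac{I_0}{I_3}\le\frac{10}{\check y^3}\,. \label{mom}
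\end{equation}

\subsection{Proof for the SLH}

From (\ref{loops}), $\sigma_{R_0}=\frac12$ and
\begin{equation}
\rho_G=\frac{3t^3}{2(1+t)^4}>0\,,\qquad \frac{\rho_{R_0}}{\rho_G}=\frac19\Big(8t+2-\frac{15}t-\frac6{t^2}\Big)\,. \label{ratio}
\end{equation}
The ratio increases on the whole half-line. For $K=R_0$, the integral in $c_1$ is a positive multiple of the covariance of this ratio with $t$, under the normalized measure $\rho_G\,\dd\nu$. Two increasing functions have nonnegative covariance. Hence, for all masses,
\begin{equation}
c_1[R_0]\ge\frac12\,,\qquad c_2[R_0]=\frac{8I_4+2I_3-15I_2-6I_1}{9I_3}\,.
\end{equation}
By (\ref{mom}), $-3/\check y^2\le c_2[R_0]\le2\hat y$. If $y_1\ge1$, the lower limit improves to $-1$.

The logarithm proportional to $k$ in $R$ spoils the monotonicity. It can be removed with $P_1$, which conversion measures through (\ref{nobox}):
\begin{equation}
R-\tfrac89P_1=R_0+\tfrac1{18}k(k+10)\,y\,.
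\end{equation}
A linear term adds its slope to $c_1$ and nothing to $c_2$. This proves (a).

For (b) we write
\[
R=R_0+\tfrac43k\left(\tfrac12y+\ln y\right)+\left(\tfrac13k+\tfrac12k^2\right)y\,.
\]
By (\ref{disp}), $G'>0$ and $G''<0$. With $t=yu$, the quantity $-yG''/G'$ is the mean of $2/(1+u)$ under the weight $u^3(1+yu)^{-4}(1+u)^{-2}$. It equals $\frac23$ at $y=1$. It grows with $y$, because the weight moves towards smaller $u$.

So for $y\ge1$ the function $y^{2/3}G'$ decreases, while $y^{2/3}(\frac12+1/y)$ increases. The lemma gives $c_1[\frac12y+\ln y]\ge0$, and the bound on $c_1$ follows. Finally $\rho_{\ln y}=1$, so
\[
0<c_2[\tfrac43\ln y]=\frac{8(I_4+4I_3+6I_2+4I_1+I_0)}{9I_3}\le\frac89(2y_3+28)\,.
\]
This proves (b).

\subsection{Proof for the LHT}

Here $\rho_D$ changes sign and a finer argument is needed. Split (\ref{lht}) as $D=D_1-D_A$ and $R=R_1+R_A$, where $D_A$ and $R_A$ are the $A_H$ terms. With $\tau=t/(1+t)$,
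\begin{align}
\rho_{D_1}&=\frac{3t^2(2t-1)}{4(1+t)^4}=\frac34\tau^2(1-\tau)(3\tau-1)\,,\nonumber\\
\rho_{R_1}&=\frac{16t^4+4t^3-21t^2+4t+4}{12(1+t)^4}=\frac{4-12\tau-9\tau^2+42\tau^3-9\tau^4}{12}\,,
\end{align}
and $\sigma_{R_1}=\frac12$. The $A_H$ densities are positive, with
\begin{equation}
\int_0^\infty\!\rho_{D_A}\dd t=\frac1{20a}\,,\qquad\int_0^\infty\!\rho_{R_A}\dd t=\frac7{60a}\,. \label{AH}
\end{equation}

Define $\cL K=yK''+\frac25K'=y^{3/5}(y^{2/5}K')'$. We will show that $\cL D<0<\cL(R-y/3)$ for $y\ge1$.

Rescaling $t$ by $y$ in $K'=\sigma_K+\int\rho_K\,\dd t/(y+t)^2$ and differentiating gives
\[
\cL K=\frac25\sigma_K+\int_0^\infty\frac{\eta\,\dd t}{(y+t)^2}\,,\qquad \eta=t\,\frac{\dd\rho_K}{\dd t}-\frac35\rho_K\,.
\]
Let $T(\tau)=\int_\tau^1\eta\,\dd\tau'$ and $q=(1+t)^2/(y+t)^2$. An integration by parts gives
\begin{equation}
\cL K=\frac25\sigma_K+\frac{T(0)}{y^2}+\int T\,\dd q\,. \label{tail}
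\end{equation}
For $y\ge1$, $q$ increases from $1/y^2$ to 1, so it is enough to bound the polynomial $T$.

For $D_1$ one finds
\[
\eta=\tfrac3{20}\tau^2(1-\tau)(-7+51\tau-60\tau^2)\,,\qquad T(0)=-\tfrac1{200}\,.
\]
The signs of $\eta$ are $-,+,-$, and the first change occurs below $\tau=\frac15$. The only interior maximum of $T$ is at that point, where
\[
T\le-\frac1{200}+\frac{21}{20}\int_0^{1/5}\tau^2\dd\tau<0\,.
\]
Since $T(1)=0$, we have $T\le0$ everywhere. Thus $\cL D_1\le-1/(200y^2)$.

For $R_1$ one finds
\[
60\,\eta=-12-24\tau-3\tau^2+594\tau^3-783\tau^4+180\tau^5\,,\qquad T(0)=-\tfrac{31}{600}\,,
\]
and, with $u=1/t$,
\[
600\,[T(\tau)-T(0)]=\tau^6\left(31-294u+465u^2+1690u^3+720u^4+120u^5\right).
\]
The bracket is positive, as follows from the tangent bounds $u^2\ge\frac u3-\frac1{36}$ and $u^3\ge\frac u{12}-\frac1{108}$. Hence $T\ge T(0)$, and (\ref{tail}) gives $\cL R_1\ge\frac15-\frac{31}{600}$.

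Any function with $\sigma=0$ and $\rho\ge0$ obeys $\cL K\ge-\frac85y^{-2}\int\rho\,\dd t$. With (\ref{AH}) and $a>16$ we conclude that, for $y\ge1$,
\begin{equation}
\cL D\le\Big(\frac2{25a}-\frac1{200}\Big)\frac1{y^2}<0\,,\qquad
\cL\Big(R-\frac y3\Big)\ge\frac1{15}-\frac{31}{600}-\frac7{600}>0\,.
\end{equation}

So $y^{2/5}D'$ decreases. It tends to zero at infinity, whence $D'>0$ and $D''<0$. The function $y^{2/5}(R'-\frac13)$ increases, and it is positive because $R'(1)\ge\frac12+\frac{37}{120}$. Therefore $(R'-\frac13)/D'$ increases, and the lemma gives $c_1\ge\frac13$.

For $c_2$, the inequality $t+y_i\le y_i(1+t)$ gives $I_3\ge1/(60y_1y_2y_3)$. The $A_H$ terms thus contribute at most $\frac3{16}I_3$ and $\frac7{16}I_3$ to the integrals in (\ref{c12}). By (\ref{mom}),
\[
\int\rho_D\,\dd\nu\ge\frac9{16}I_3\,,\qquad 0<\int\rho_R\,\dd\nu\le\Big(\frac{32y_3+52}{12}+\frac7{16}\Big)I_3\,.
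\]
The ratio is below $5y_3+9$. This completes the proof of the theorem.

\subsection{Experimental limits}

We use the limits \cite{MEG,SINDRUM}
\begin{gather*}
{\cal B}(\muegamma)<1.5\times10^{-13}\,,\qquad {\cal B}(\mueee)<10^{-12}\,,\\
{\rm CR(Au)}<7\times10^{-13}\,,\qquad {\rm CR(Ti)}<4.3\times10^{-12}\,,
\end{gather*}
with $\alpha=1/137$, $s_W^2=0.231$ and $g^2=0.40$. The nuclear inputs \cite{KKO} are
\[
(w_p,w_n,w_D,\Gamma_{\rm capt})=
\begin{cases}(0.0974,\ 0.146,\ 0.189,\ 13.07/\mu{\rm s})&\text{for Au},\\
(0.0396,\ 0.0468,\ 0.0864,\ 2.59/\mu{\rm s})&\text{for Ti}.\end{cases}
\]
In units of $(f/{\rm TeV})^2$, Eqs.~(\ref{r1})--(\ref{r3}) give
\begin{align}
\text{LHT:}\quad&|\av D|<4.4\times10^{-4},\quad|\av R|<0.115\,;\nonumber\\
\text{SLH:}\quad&|\av D|<2.2\times10^{-4},\quad|\av R|<0.058\,,\quad|a_{\rm Au}|<5.6\times10^{-4},\quad|a_{\rm Ti}|<6.1\times10^{-4}.
\end{align}
Solving the two nuclear combinations for the quark amplitudes,
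\begin{equation}
\av{\Lambda_u}=-0.616\av R-36.3\,a_{\rm Au}+106.1\,a_{\rm Ti}\,,\qquad
\av{\Lambda_d}=0.308\av R+34.3\,a_{\rm Au}-92.9\,a_{\rm Ti}\,.
\end{equation}
With (\ref{nobox}), this gives $|\av{R-\frac89P_1}|<0.11$ in both embeddings. Inserting these numbers in (\ref{main}) and maximizing over $\beta$ yields Table~\ref{tab2}. Equation~(\ref{master}) for $D$ then bounds $Y_{e\tau}Y_{\tau\mu}$ as well.

\subsection{A common zero with large mixing}

The second nucleus in (a) cannot be dispensed with, and neither can a lower limit on the masses in (b). To see this, take the SLH with $y_i=(\frac14,\frac12,1)$. With $\ell=\ln2$, the loop functions at these points are
\begin{gather*}
G=\left(\tfrac4{27}\ell-\tfrac1{18},\ 3\ell-2,\ \tfrac18\right),\qquad
R_0=\left(\tfrac38-\tfrac{16}{27}\ell,\ \tfrac43\ell-\tfrac56,\ \tfrac{29}{72}\right),\\
\tilde H=\left(\tfrac58-\tfrac13\ell,\ \tfrac74-\tfrac32\ell,\ \tfrac54\right).
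\end{gather*}
We cancel the amplitudes one after another.

\paragraph{Dipole.}
The conditions $\av1=\av D=0$ and $\av y=Y_{e\mu}$ fix
\begin{equation}
\chi_i/Y_{e\mu}=(9.56167,\,-16.34250,\,6.78083)\,. \label{chi}
\end{equation}
In units of $Y_{e\mu}$ this gives $\av{\ln y}=-1.9275$, $\av{R_0}=0.9044$ and $\av{\tilde H}=0.6351$.

\paragraph{Right-handed electrons.}
By (\ref{slh}), $\av R=0$ reads $\frac12k^2-1.5700k+0.9044=0$. It has a simple root at $k=0.7599$, that is $\tan\beta=1.15$. At this root $\av{P_1}=-1.528\,Y_{e\mu}$.

\begin{table}[t]
\centering
\caption{The box integrals and the amplitude (\ref{Lam}) at the point (\ref{chi}) with $k=0.7599$, in units of $Y_{e\mu}$.}
\label{tab1}
\medskip
\begin{tabular}{crrrrr}
\hline
$y'$ & $1/4$ & $1/2$ & $1$ & $16$ & $64$\\
\hline
$\av{J_0}$ & $-0.1401$ & $-0.1573$ & $-0.1285$ & $0.9202$ & $1.9963$\\
$\av{J_1}$ & $-0.1439$ & $-0.1861$ & $-0.2186$ & $-0.1984$ & $-0.1622$\\
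$\av{J_2}$ & $-0.1190$ & $-0.1537$ & $-0.1828$ & $-0.2199$ & $-0.2195$\\
\hline
$\av{\Lambda(\cdot,y')}$ & $-0.114$ & $-0.015$ & $0.026$ & $-0.867$ & $-1.796$\\
\hline
\end{tabular}
\end{table}

\paragraph{Left-handed electrons.}
The amplitude $\av{\Lambda_e}$ is the average of the first three entries in the last row of Table~\ref{tab1}, with weights $p_j=|V^{je}|^2$. These entries do not all have the same sign, so positive weights exist for which $\av{\Lambda_e}=0$. One choice is $p\simeq(0.10,0.29,0.61)$.

Any positive weights are compatible with (\ref{chi}). Take $V^{ie}=\sqrt{p_i}$ and $V^{i\mu}=\chi_i/\sqrt{p_i}$. These columns are orthogonal, and normalizing the second fixes $Y_{e\mu}=0.0229$. The result is
\begin{equation}
V\simeq\begin{pmatrix}0.316&0.692&0.649\\0.539&-0.694&0.477\\0.781&0.199&-0.592\end{pmatrix},
\end{equation}
with columns $e,\mu,\tau$. Now ${\cal B}(\muegamma)={\cal B}(\mueee)=0$, although no entry of $V$ is small.

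\paragraph{Gold.}
In the universal embedding, $a_{\rm Au}=0$ requires $\av{\Lambda(\cdot,y_U)}=0.875\av{P_1}=-1.34\,Y_{e\mu}$. By Table~\ref{tab1} and continuity there is a solution with $4M_X<m_U<8M_X$.

\medskip
At this point the three processes vanish for every $f$. Titanium does not, in agreement with the theorem. One finds $|a_{\rm Ti}|=3.3\times10^{-4}$, so that
\begin{equation}
{\rm CR(Ti)}\simeq1.3\times10^{-12}\,({\rm TeV}/f)^4.
\end{equation}
At leading order all four limits are therefore met for any $f\ge1$~TeV. The two-generation benchmark in this embedding requires $f\gtrsim16$~TeV \cite{AIJ3}.

Each step used a simple root or a change of sign of a real function. For large enough $f$, higher orders in $v^2/f^2$ thus displace the one-loop zero but do not remove it.

\subsection{Naturalness of the allowed region}

Such points are rare. To quantify this we draw $V$ from the Haar measure, as in neutrino anarchy \cite{anarchy}. Let $d_1,d_2>0$ be the gaps between the three ordered values $D(y_i)$, and let $\epsilon$ be the limit on $|\av D|$. Then the fraction of matrices that pass the $\muegamma$ limit obeys
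\begin{equation}
{\cal P}\le\frac{4\epsilon^2}{d_1d_2}\,h\Big(\frac{d_1}{d_1+d_2}\Big)\le\frac{4\ln2\;\epsilon^2}{d_1d_2}\,,\qquad h(u)=-u\ln u-(1-u)\ln(1-u)\,. \label{haar}
\end{equation}

To prove it, fix the electron column of $V$. Let $\bar D$ and $S$ be the mean and the variance of $D(y_i)$ with weights $p_i$. The muon column is a uniform unit vector in the orthogonal complex plane, so $|\av D|^2/S$ is uniform on $[0,1]$. Hence ${\cal P}={\rm E}\min(1,\epsilon^2/S)\le\epsilon^2\,{\rm E}(1/S)$.

Shift the three values to $-d_1,0,d_2$. The weights $p_i$ are uniform on the simplex, so $(\bar D,S)$ has the constant density $2/[d_1d_2(d_1+d_2)]$. For $\bar D>0$ the variance runs from $\bar D(d_2-\bar D)$ to $(\bar D+d_1)(d_2-\bar D)$, and symmetrically for $\bar D<0$. Each half contributes $(d_1+d_2)h$ to $\int\dd\bar D\,\dd S/S$. This proves (\ref{haar}), and shows that its first inequality becomes an equality as $\epsilon\to0$.

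CP violation alone already prevents the dipole from cancelling. The $\chi_i$ form a unitarity triangle with Jarlskog invariant $J$ \cite{Jarlskog}. Label them so that $\chi_2$ belongs to the middle value of $D$. Then $|{\rm Im}(\av D\chi_2^*)|=|J|(d_1+d_2)$, and $|\chi_2|\le\frac12$ gives
\begin{equation}
|J|\le\frac{\epsilon}{2(d_1+d_2)}\,. \label{J}
\end{equation}

As an example take $y_i=(1,2,4)$. The gaps are $(0.057,0.064)$ in the SLH. In the LHT they are at least $(0.038,0.048)$, with the $A_H$ term bounded through (\ref{AH}). The resulting limits are in Table~\ref{tab3}.

\section{Conclusions}

Tables~\ref{tab2} and \ref{tab3} collect the constraints. They hold for all heavy quark masses and, in the SLH, for all $\tan\beta$ and both embeddings. No cancellation has been excluded by assumption.

\begin{table}[t]
\centering
\caption{Bounds valid for every three-generation mixing matrix. The last column is the minimum scale if the $e\mu$ entry has unit size.}
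\label{tab2}
\medskip
\begin{tabular}{lcccc}
\hline
Model & $m_i/M$ & Data & Bound, in units of $(f/{\rm TeV})^2$ & $f/$TeV $>$\\
\hline
SLH (a) & $0.5$ to $5$ & decays, Au, Ti & $|(\lambda^\dagger\lambda)_{e\mu}|<0.05$ & 4.4\\
SLH (b) & $1$ to $5$ & decays & $|(\lambda^\dagger\lambda)_{e\mu}|<0.03$ & 5.7\\
LHT (c) & $1$ to $5$ & decays & $|(\kappa^\dagger\kappa)_{e\mu}|<0.11$ & 3.0\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\caption{Bounds from $\muegamma$ alone for $y_i=(1,2,4)$, from Eqs.~(\ref{haar}) and (\ref{J}). The last column is the minimum scale for maximal CP violation, $|J|=0.096$.}
\label{tab3}
\medskip
\begin{tabular}{lccc}
\hline
Model & Allowed fraction of matrices $V$ & $|J|<$ & $f/$TeV $>$\\
\hline
SLH & $<4\times10^{-5}\,(f/{\rm TeV})^4$ & $9.2\times10^{-4}\,(f/{\rm TeV})^2$ & 10\\
LHT & $<3\times10^{-4}\,(f/{\rm TeV})^4$ & $2.6\times10^{-3}\,(f/{\rm TeV})^2$ & 6\\
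\hline
\end{tabular}
\end{table}

With three generations, the two-generation observation that the zeros of different processes do not coincide is no longer true: $\muegamma$, $\mueee$ and conversion in gold can vanish together at large mixing. The flavor problem nevertheless persists. Under the hypotheses of the theorem, only the conservation of electron or muon number removes all the $\mu\to e$ amplitudes, and anarchic mixing at $f\sim1$~TeV survives in a few cases in ten thousand or fewer for the spectrum of Table~\ref{tab3}.

The scales in Table~\ref{tab2} are lower than those quoted for benchmark points, because they must cover configurations like that of Section~3.5. They are controlled by the old limits on $\mueee$ and titanium, and will rise when those improve. Line (a) uses the central values of the nuclear integrals; the other bounds need no nuclear input. For the LHT, the theorem leaves open mirror leptons lighter than $W_H$, and partner leptons light enough to add a second source of mixing \cite{full}.

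\end{document}
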